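\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Transverse instability for arbitrary Morse index]{A criterion of transverse linear instability\\ for solitary waves of arbitrary Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the instability criterion of Rousset and Tzvetkov to any finite number of negative directions of the energy. In the Hamiltonian case, long transverse waves are unstable unless all these directions are carried by oscillating modes of the one-dimensional problem. This condition is optimal up to modes of zero energy. As an application, we show that every solitary wave of a class of KP-I equations with general dispersion is transversally unstable, with no spectral assumption on the wave.
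\end{abstract}
\maketitle

\section{Introduction}

This paper is about the eigenvalue problem
\begin{equation}\label{prob}
\sigma A(k)U=L(k)U,\qquad k>0.
\end{equation}
It appears when a Hamiltonian equation in the plane is linearized about a solitary wave $Q(x)$ and the perturbation is taken proportional to $e^{\sigma t+iky}$. The operator $L(k)$ then comes from the Hessian of the energy, and $A(k)$ from the symplectic structure.

We use the framework of Rousset and Tzvetkov \cite{RT}. The operators $L(k)$, $k\ge0$, are self-adjoint and bounded below on a real Hilbert space $H$, with a common domain $\cD$. Both $L$ and $A$ are $C^1$ functions of $k$ with values in $\mathcal L(\cD,H)$. Spaces are complexified when needed. We call $k$ \emph{unstable} if \eqref{prob} has a solution $U\in\cD\setminus\{0\}$ with $\Re\sigma>0$, and \emph{stable} otherwise. The Morse index $n(L)$ is the dimension of the negative spectral subspace of $L$.

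The theorem of \cite{RT} gives a solution of \eqref{prob} with $\sigma>0$, for some $k>0$, under four assumptions:
\begin{itemize}
\item[\bf(H1)] $L(k)\ge\alpha>0$ for all large $k$;
\item[\bf(H2)] for $k>0$, the essential spectrum of $L(k)$ lies in $(0,+\infty)$;
\item[\bf(H3)] $L(k)$ is nondecreasing in $k\geq0$, and $(L'(k)U,U)>0$ whenever $k>0$ and $U\in\ker L(k)\setminus\{0\}$;
\item[\bf(H4)] $n(L(0))=1$.
\end{itemize}
Our goal is to remove (H4), which is usually the hardest to verify and which fails for multi-pulses. One cannot simply replace it by $n(L(0))\ge1$: if $H=\R^2$, $L(k)=(k^2-1)\,{\rm Id}$ and $A$ is the rotation by $\pi/2$, every $k$ is stable.

The known extensions rest on parity or on a nondegenerate expansion. The index formulas of Lin and Zeng \cite{LZ} and Shkalikov \cite{Sh}, applied at fixed $k$, yield instability when $L(k)$ is invertible with odd index. When the index is even, they leave open the possibility that imaginary eigenvalues of negative Krein signature account for all of it. Godey's criterion \cite{Go}, formulated through spatial dynamics, relies on an eigenvalue of odd multiplicity. The long wave criteria of Bridges \cite{Br} and Benzoni-Gavage \cite{BG} use the leading coefficients of an expansion at $(\sigma,k)=(0,0)$. The justification of such an expansion depends on the model, because $0$ is in general in the essential spectrum.

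We first record how far one can go by looking at $L(k)$ alone.

\begin{theorem}\label{parity}
Assume {\rm(H2)}.
\begin{itemize}
\item[(i)] Let $L$ and $A$ be merely continuous in $k$. Let $0<a<b$ be such that $L(a)$ and $L(b)$ are invertible and $n(L(a))-n(L(b))$ is odd. Then for every small $\sigma>0$, \eqref{prob} has a nontrivial solution for some $k\in(a,b)$.
\item[(ii)] Assume also {\rm(H3)}. There is an unstable $k$ for every choice of the family $A$ if and only if $\ker L(k)$ has odd dimension for some $k>0$. The same is true if $A$ ranges over skew-symmetric families only.
\end{itemize}
\end{theorem}

Part (i) contains the theorem of \cite{RT}. It is a form of the classical parity principle of Kelvin and Krasnosel'skii (see \cite{KB} for its role in index theory). By (ii), to get past parity we must use $A$.

Let $X$ be the form domain of $L(0)$ and $X'$ its dual, with pairing $\langle\cdot,\cdot\rangle$. By interpolation, $X$ is the form domain of each $L(k)$, and $L$ is continuous with values in $\mathcal L(X,X')$. We consider the following assumptions:
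\begin{itemize}
\item[\bf(A1)] $A$ does not depend on $k$, belongs to $\mathcal L(X,H)$, and is skew-symmetric and injective on $X$;
\item[\bf(A2)] $L(0)-\sigma_0A:\cD\to H$ is invertible for some $\sigma_0\in\C$;
\item[\bf(A3)] $L$ extends holomorphically, with values in $\mathcal L(X,X')$, to a neighborhood of $(0,+\infty)$, in which $\Im\langle L(z)U,U\rangle\ge0$ for $\Im z\ge0$.
\end{itemize}
Assumption (A2) only says that the spectrum of the one-dimensional problem is not the whole plane. Assumption (A3) holds if $L(k)=L(0)+k^2B$ with $B\ge0$. All the examples of \cite{RT} have this form and satisfy (A1).

A finite-dimensional complex subspace $N\subset\cD$ will be called \emph{oscillating} if $L(0)=A\Sigma$ on $N$, for a linear map $\Sigma:N\to N$ with spectrum in $i(0,+\infty)$. Thus $N$ is spanned by generalized eigenvectors of the one-dimensional problem with positive frequencies. We set
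$$
n=n(L(0)),\qquad \nu=\max\{\dim N:\ N\text{ is oscillating and }(L(0)U,U)\le0\text{ on }N\}.
$$
We shall see that $2\nu\le n$. We also need the Hermitian form
$$
d(\varphi,\chi)=\big(\sgn(L(0))\,|L(0)|^{-1/2}A\varphi,\ |L(0)|^{-1/2}A\chi\big)
$$
on $\mathcal K=\{\varphi\in\ker L(0):A\varphi\in{\rm Ran}\,|L(0)|^{1/2}\}$, where the inverse is taken in $(\ker L(0))^\perp$. Up to sign, it is the matrix $(L(0)^{-1}A\varphi,A\chi)$ of Grillakis, Shatah and Strauss \cite{GSS}.

We can now state the main theorem.

\begin{theorem}\label{main}
Assume {\rm(H2)}, {\rm(H3)}, {\rm(A1)}, {\rm(A2)} and $n<\infty$.
\begin{itemize}
\item[(i)] If $n>2\nu$ and {\rm(A3)} holds, there are arbitrarily small unstable $k>0$.
\item[(ii)] Suppose that $n>2\nu$, that $d$ is nondegenerate, and that $k^{-2}(L(k)-L(0))$ converges in $\mathcal L(X,X')$, as $k\to0$, to an operator $B$ which is positive on $\ker L(0)\setminus\{0\}$. Then every sufficiently small $k>0$ is unstable.
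\item[(iii)] Suppose that $n=2\nu$ and that no solution $U\neq0$ of $L(0)U=i\omega AU$ with $\omega>0$ satisfies $(L(0)U,U)=0$. Then there is a bounded symmetric coercive $B$ on $H$ such that the family $L(0)+k^2B$, which satisfies {\rm(H1--3)} and {\rm(A3)}, has no unstable $k$.
\end{itemize}
\end{theorem}

So (H1) is not needed, and (H4) becomes $n>2\nu$. By (iii), no weaker condition on the one-dimensional problem is sufficient, except possibly in the presence of oscillating modes of zero energy, a case that we do not settle. The condition is automatic for odd $n$. It also holds for every constrained minimizer of the energy with $n\ge1$, whatever the number of constraints. In (i), nothing is assumed on $\ker L(0)$ or on the Jordan structure at $\sigma=0$, and $0$ may belong to the essential spectrum. Unlike in Theorem \ref{parity}, the unstable eigenvalue is not claimed to be real.

The number $\nu$ plays the role of $k_i^{\le0}$ in the formula $k_r+2k_c+2k_i^{\le0}+k_0^{\le0}=n$ of \cite{LZ}. In these terms, the negative directions that lie in the generalized kernel at $k=0$ always produce a transverse instability.

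The proof is based on a monotonicity property. On an interval of stable $k$, the sum of the periods of the modes of nonpositive energy is nondecreasing in $k$, so their frequencies cannot vanish as $k\to0$. For isolated eigenvalues of definite signature this is Krein's classical rule. Here the eigenvalues may be embedded, multiple or of zero energy, and we obtain the monotonicity from the reflection principle. A related study, for rank one perturbations and one negative direction, is due to de Snoo, Winkler and Wojtylak \cite{SWW}.

Theorems \ref{parity} and \ref{main} are proved in Sections \ref{s2} and \ref{s3}. Section \ref{s4} treats constrained minimizers and then KP-I equations with general dispersion, for which we remove every spectral assumption on the wave (Theorem \ref{KPthm}).

\section{Proof of Theorem \ref{parity}}\label{s2}

For $k>0$, let $\Pi_k$ be the spectral projection of $L(k)$ on $(-\infty,0]$. By (H2) it has finite rank, and there are $c,C>0$ such that
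\begin{equation}\label{garding}
\Re\langle L(z)U,U\rangle\ge c\|U\|_X^2-C\|\Pi_kU\|^2
\end{equation}
for $z=k$, hence for all $z$ close to $k$. Under (A3), $z$ may be complex.

Let us prove (i). Covering $[a,b]$ by finitely many such neighborhoods, we find $\mu>0$ and an orthogonal projection $P$ of finite rank such that $G(k)=L(k)+\mu P$ is coercive for all $k\in[a,b]$. For small real $\sigma$, the function
$$
\Delta(k,\sigma)=\det\big(1-\mu P(G(k)-\sigma A(k))^{-1}\big)\big|_{{\rm Ran}\,P}
$$
is well defined, real and continuous. If it vanishes and $v\ne0$ is a null vector, then $U=(G(k)-\sigma A(k))^{-1}v$ solves \eqref{prob}.

The operators $\mu PG^{-1}P$ and $\mu G^{-1/2}PG^{-1/2}$ have the same nonzero eigenvalues. Since $L=G-\mu P$, exactly $n(L)$ of them exceed $1$, and none equals $1$ if $L$ is invertible. Hence $\Delta(a,0)$ and $\Delta(b,0)$ have opposite signs. This persists for small $\sigma$, and the intermediate value theorem gives (i).

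Now assume (H3), and let $k_1>0$ be such that $\ker L(k_1)\ne\{0\}$. For $k$ near $k_1$, let $P(k)$ be the spectral projection of $L(k)$ associated with a small fixed neighborhood of $0$. For $\varphi\in\ker L(k_1)$ we have
$$
(L(k)P(k)\varphi,P(k)\varphi)=(k-k_1)(L'(k_1)\varphi,\varphi)+o(k-k_1)\|\varphi\|^2 .
$$
Thus, on ${\rm Ran}\,P(k)$, $L(k)$ is negative definite for $k<k_1$ and positive definite for $k>k_1$. In particular, the points $k_j>0$ where $L$ is not invertible are isolated, and at each of them the index drops by $\dim\ker L(k_j)$. If one of these dimensions is odd, (i) applies.

If they are all even, choose near each $k_j$ a $C^1$ family of skew-symmetric operators $J_j(k)$, invertible on ${\rm Ran}\,P(k)$ and zero on its orthogonal complement. Set $A=\sum_j\theta_jJ_j$. Here the cut-off functions $\theta_j$ have disjoint supports, satisfy $\theta_j(k_j)\ne0$, and are small enough for the series to converge in $C^1$. Any solution $U\neq0$ of \eqref{prob} then has $\theta_j(k)\neq0$ for some $j$ and lies in ${\rm Ran}\,P(k)$. For skew-symmetric $A$, the number $(AU,U)$ is imaginary, so that
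\begin{equation}\label{null}
(L(k)U,U)=\sigma(AU,U)\ \text{ and }\ \Re\sigma\neq0\quad\Longrightarrow\quad (L(k)U,U)=0 .
\end{equation}
An unstable $k$ must therefore be one of the $k_j$. But then $A(k_j)U=0$, hence $U=0$. This proves (ii). \qed

\begin{rem}\label{small}
Assume {\rm(H2)}, {\rm(H3)} and $n<\infty$. Then $n(L(k))\le n$ by monotonicity, with equality for small $k$ by continuity. Since the index drops at each $k_j$, there is $k_*>0$ such that $L(k)$ is invertible with index $n$ for $0<k<k_*$. In particular, {\rm(H1--4)} imply the assumptions of Theorem \ref{parity} {\rm(i)}.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{s3}

Scalar products are linear in the first argument. We write $L_0=L(0)$, denote by $\Pi$ its spectral projection on $(-\infty,0)$, and take $k_*$ as in Remark \ref{small}. We are free to decrease $k_*$. We set
$$
D=iA,\qquad T_k=L(k)^{-1}D\in\mathcal L(X),\qquad 0<k<k_* .
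$$
The operator $D$ is symmetric. An eigenvector of $T_k$ with eigenvalue $\lambda\neq0$ belongs to $\cD$ by (A1), and solves \eqref{prob} with $\sigma=i/\lambda$. Note that $\Re\sigma$ has the sign of $\Im\lambda$.

Two elementary facts will be used more than once.
\begin{itemize}
\item[(F1)] If the form of a semibounded self-adjoint operator is nonpositive on a subspace which meets the kernel trivially, then the dimension of this subspace is at most the Morse index. Indeed, the negative spectral projection is injective on it.
\item[(F2)] In a fixed finite dimension, uniformly bounded matrices whose eigenvalues stay away from $0$ have uniformly bounded inverses.
\end{itemize}

\subsection{The modes of nonpositive energy}
Part (a) of the next statement is a case of Pontryagin's invariant subspace theorem. We prove it by adding dissipation, as in the Kelvin--Tait--Chetaev theorem (see \cite{Sh}), because this construction also gives (b), which is the main point.

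\begin{prop}\label{key}
Assume {\rm(H2)}, {\rm(H3)}, {\rm(A1)} and $1\le n<\infty$.
\begin{itemize}
\item[(a)] If $k\in(0,k_*)$ is stable, then $n=2m$ is even, and there is a $T_k$-invariant subspace $N_k\subset X$ of dimension $m$ on which $\langle L(k)U,U\rangle\le0$ and the eigenvalues of $T_k$ are real and positive.
\item[(b)] If {\rm(A3)} holds and every $k\in(0,k_*)$ is stable, one can choose the $N_k$ so that these eigenvalues are bounded by a constant $M$ for $0<k<k_*/2$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a) we set $I=\{k\}$, and only the value $z=k$ is used below. In case (b) we fix $k<k_*/2$ and set $I=[k/2,3k_*/4]$. Then $z$ ranges over the rectangle $\Re z\in I$, $0\le\Im z\le\delta$, with $\delta$ so small that $L(z)$ is invertible and satisfies an inequality \eqref{garding}.

We shall use the following consequence of \eqref{garding}. If $z_j\to k'\in I$, $\|U_j\|_X=1$ and $U_j\rightharpoonup U$ in $X$, then
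\begin{equation}\label{weak}
\limsup\,\Re\langle L(z_j)U_j,U_j\rangle\le0\quad\Longrightarrow\quad U\ne0\ \text{ and }\ \langle L(k')U,U\rangle\le0 .
\end{equation}
Indeed, $\Pi_{k'}U_j$ converges strongly and stays away from $0$. Moreover the form of $L(k')$ is nonnegative up to a term of finite rank, hence weakly lower semicontinuous.

\emph{Step 1: dissipation.} Let $R:X\to X'$ be the Riesz isomorphism, and for $\varepsilon>0$ let
$$
T(z,\varepsilon)=L(z)^{-1}(D-i\varepsilon R).
$$
With $\ell=\langle L(z)U,U\rangle$, we have
\begin{equation}\label{im}
\Im\langle L(z)(\lambda-T(z,\varepsilon))U,U\rangle=\Im\lambda\,\Re\ell+\Re\lambda\,\Im\ell+\varepsilon\|U\|_X^2 .
\end{equation}
Let $\Gamma=\{\Re\lambda\ge0,\ \Im\lambda\ge0\}$. For $\lambda\in\Gamma$, the right-hand side is coercive up to a term of finite rank, so $\lambda-T(z,\varepsilon)$ is Fredholm of index $0$. It is invertible for large $|\lambda|$. Hence the spectrum of $T(z,\varepsilon)$ in $\Gamma$ consists of finitely many eigenvalues of finite multiplicity. By \eqref{im}, they are not real and their eigenvectors satisfy $\Re\ell<0$.

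For real $z$, the same holds in the whole closed upper half-plane, and remains true if $D$ is replaced by $tD$, $0\le t\le1$. The total multiplicity in the upper half-plane is therefore independent of $t$. At $t=0$ the operator is $-i\varepsilon L(z)^{-1}R$, so this multiplicity is $n$. Moreover, complex conjugation changes $T(z,\varepsilon)$ into its opposite. The spectrum is thus symmetric under $\lambda\mapsto-\bar\lambda$, with multiplicities.

\emph{Step 2: use of stability.} Let $z_j\to k'\in I$ and $\varepsilon_j\to0$, and let $\lambda_j\in\Gamma$ be an eigenvalue of $T(z_j,\varepsilon_j)$. The sequence $\lambda_j$ is bounded. If $\lambda$ is a limit point, \eqref{weak} gives $U\ne0$ with $DU=\lambda L(k')U$. Since $D$ is injective and $k'$ is stable, we get
\begin{equation}\label{limit}
\lambda\in(0,+\infty).
\end{equation}
After decreasing $\delta$, it follows that $T(z,\varepsilon)$ has no spectrum on $\partial\Gamma$ for $0<\varepsilon\le\delta$. The Riesz projection associated with $\Gamma$ then has constant rank $m$, and Step 1 shows that $n=2m$.

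\emph{Step 3: monotonicity, in case {\rm(b)}.} Let $\tau_\varepsilon(z)$ be the sum of the $m$ eigenvalues of $T(z,\varepsilon)$ in $\Gamma$. The functions $\tau_\varepsilon$ are holomorphic and uniformly bounded in the open rectangle, and $\Im\tau_\varepsilon>0$. Along a sequence $\varepsilon\to0$ they converge locally uniformly to a holomorphic function $\tau$ with $\Im\tau\ge0$. By \eqref{limit}, $\Im\tau(z)\to0$ as $\Im z\to0$, uniformly in $\Re z$.

By the reflection principle, $\tau$ extends holomorphically across the interior of $I$ and is real there. The Cauchy--Riemann equations and $\Im\tau\ge0$ give $\tau'\ge0$ on the interior of $I$. Since $|\tau_\varepsilon(z)|\le m\|T(z,\varepsilon)\|$, we obtain
\begin{equation}\label{trace}
\tau(k)\le\tau(k_*/2)\le m\|T_{k_*/2}\|=:M .
\end{equation}

\emph{Step 4: construction of $N_k$.} In case (b), choose $z_j\to k$ and $\varepsilon_j\to0$ such that $\tau_{\varepsilon_j}(z_j)\to\tau(k)$. In case (a), take $z_j=k$ and any $\varepsilon_j\to0$. Let $E_j:\C^m\to X$ be an isometry onto the range of the Riesz projection. Define matrices $\Lambda_j$ and $S_j$ by
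$$
T(z_j,\varepsilon_j)E_j=E_j\Lambda_j,\qquad (S_jv,w)=\langle L(z_j)E_jv,E_jw\rangle .
$$
Along a subsequence, $E_j\rightharpoonup E$, $\Lambda_j\to\Lambda$ and $S_j\to S$. Then $T_kE=E\Lambda$, and the spectrum of $\Lambda$ lies in $(0,+\infty)$ by \eqref{limit}. In case (b) it lies in $(0,M]$, by \eqref{trace}. The matrix $S$ is Hermitian. So is $S\Lambda$, because $S_j\Lambda_j$ represents the form of $D-i\varepsilon_jR$.

We claim that $S\le0$. For $\lambda\ge0$, \eqref{im} applied to $U=E_j(\lambda-\Lambda_j)^{-1}v$ gives
$$
\Im\big(S_jv,(\lambda-\Lambda_j)^{-1}v\big)\ge0 .
$$
Fix $\rho>\sup_j\|\Lambda_j\|$, and let $h(\zeta)=\log(\rho-\zeta)-\log\zeta$ for $0<\Re\zeta<\rho$. When $\Im\zeta>0$, we have $\int_0^\rho(\lambda-\zeta)^{-1}d\lambda=h(\zeta)+i\pi$. Integrating in $\lambda$ and then letting $j\to\infty$, we find
$$
\Im(Sv,h(\Lambda)v)-\pi(Sv,v)\ge0 .
$$
Since $S\Lambda=\Lambda^*S$ and $h$ is real on $(0,\rho)$, the matrix $Sh(\Lambda)$ is Hermitian. The first term vanishes, which proves the claim.

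We may now apply \eqref{weak} to $E_jv$ for each unit vector $v$. It shows that $E$ is injective and that $L(k)$ is nonpositive on its range. We take $N_k={\rm Ran}\,E$.
\end{proof}

\subsection{The limit $k\to0$}
Choose $\mu$ such that $L_0+\mu\Pi\ge0$. By (H3), $L(k)+\mu\Pi\ge0$, and the Cauchy--Schwarz inequality for this form gives
$$
\|(L(k)+\mu\Pi)U\|_{X'}^2\le C\langle(L(k)+\mu\Pi)U,U\rangle .
$$
Hence, uniformly for $k<k_*$,
\begin{equation}\label{cs}
\langle L(k)U,U\rangle\le0\quad\Longrightarrow\quad\|L(k)U\|_{X'}\le C\|\Pi U\| .
\end{equation}

\begin{lem}\label{zero}
Assume also {\rm(A2)}. If the eigenvalues of $T_k$ on $N_k$ stay bounded along a sequence of stable $k\to0$, then $\nu\ge n/2$.
\end{lem}

\begin{proof}
We may suppose that $\sigma_0\ne0$. For large $\beta$, write $L_0-\sigma_0A=(L_0+\beta)(1-K)$, where $K=(L_0+\beta)^{-1}(\beta+\sigma_0A)$ maps $X$ into $\cD$. Since $1-K$ is invertible on $\cD$, it is invertible on $X$, with inverse $1+(1-K)^{-1}K$. Thus $L(k)-\sigma_0A:X\to X'$ has a uniformly bounded inverse for small $k$. Consequently the operators
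$$
(1+i\sigma_0T_k)^{-1}=(L(k)-\sigma_0A)^{-1}L(k)
$$
are uniformly bounded. Their eigenvalues on $N_k$ stay away from $0$. By (F2), $T_k$ is uniformly bounded on $N_k$, and with \eqref{cs} we get
$$
\|U\|_X\le C\|L(k)U\|_{X'}\le C'\|\Pi U\|,\qquad U\in N_k .
$$

Let $E_k:\C^m\to N_k$ be an isometry, and write $DE_k=L(k)E_k\Lambda_k$. Along a subsequence, $E_k\rightharpoonup E$ and $\Lambda_k\to\Lambda$, with $DE=L_0E\Lambda$. As $\Pi$ has finite rank, the last inequality shows that $E$ is injective. Since $D$ is injective too, $\Lambda$ is invertible, and its spectrum lies in $(0,+\infty)$. Then $L_0E=AE(i\Lambda^{-1})$, so ${\rm Ran}\,E$ is contained in $\cD$ and is oscillating. Finally, $L_0\le L(k)$ and the form of $L_0$ is weakly lower semicontinuous. It is therefore nonpositive on ${\rm Ran}\,E$.
\end{proof}

If all small $k$ were stable, Proposition \ref{key} (b) and Lemma \ref{zero} would give $2\nu\ge n$. This proves (i).

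We turn to (ii). Suppose that there are stable $k_j\to0$. By Proposition \ref{key} (a) and Lemma \ref{zero}, there are $U_j\neq0$ with
$$
L(k_j)U_j=\omega_jDU_j,\qquad 0<\omega_j\to0,\qquad\langle L(k_j)U_j,U_j\rangle\le0 .
$$
Since $L(k_j)$ is invertible, \eqref{cs} allows us to normalize $\|\Pi U_j\|=1$, and $L(k_j)U_j$ is then bounded in $X'$. Write $L(k_j)=L_0+k_j^2B_j$, so that $B_j\ge0$ and $B_j\to B$. The sign of the energy shows that $y_j=|L_0|^{1/2}U_j$ is bounded in $H$ and that $k_j^2\langle B_jU_j,U_j\rangle$ is bounded. By the Cauchy--Schwarz inequality, $k_j^2B_jU_j\to0$ in $X'$. The uniform invertibility of $L(k_j)-\sigma_0A$ shows that $\omega_jU_j$ is bounded in $X$.

Along a subsequence, $\omega_jU_j\rightharpoonup\varphi$ in $X$ and $y_j\rightharpoonup y$ in $H$, with
$$
L_0\varphi=0,\qquad D\varphi=\sgn(L_0)|L_0|^{1/2}y,\qquad y\perp\ker L_0,\qquad \Pi y\ne0 .
$$
Hence $\varphi\in\mathcal K\setminus\{0\}$, and $d(\varphi,\varphi)=(\sgn(L_0)y,y)\le0$ by lower semicontinuity. Testing the equation for $U_j$ against $\chi\in\mathcal K$ gives
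$$
\frac{k_j^2}{\omega_j^2}\,\langle B_j(\omega_jU_j),\chi\rangle=(U_j,D\chi)=(y_j,|L_0|^{-1/2}D\chi)\longrightarrow d(\varphi,\chi).
$$
Take first $\chi=\varphi$. Since $\langle B\varphi,\varphi\rangle>0\ge d(\varphi,\varphi)$, we must have $k_j/\omega_j\to0$. It follows that $d(\varphi,\chi)=0$ for all $\chi\in\mathcal K$. This contradicts the nondegeneracy of $d$ and proves (ii).

\subsection{Optimality}
Let $N$ be an oscillating subspace of dimension $\nu$ on which $L_0$ is nonpositive. On $\bar N$ we have $L_0=A\bar\Sigma$, and $\bar\Sigma$ has its spectrum in $-i(0,+\infty)$. As $A$ is injective, the sum $\cN=N+\bar N$ is direct, and $\Sigma$ extends to $\cN$ with $L_0=A\Sigma$. For $U,V\in\cN$,
$$
(L_0\Sigma U,V)=(\Sigma U,A\Sigma V)=-(L_0U,\Sigma V).
$$
It follows that $N$ and $\bar N$ are orthogonal for the form of $L_0$. So $L_0$ is nonpositive and injective on $\cN$, and (F1) gives $2\nu\le n$, as announced.

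The same identity shows that the null space of this form on $N$ is invariant under $\Sigma$. Under the assumptions of (iii) it contains no eigenvector, so it is trivial. Thus $L_0$ is negative definite on $\cN$, which has dimension $n$.

Let $P$ be the projection onto $\cN$ with kernel $(L_0\cN)^\perp=(A\cN)^\perp$. It is real and bounded on $H$, and $L_0$ is nonnegative on $\ker P\cap\cD$. Define a bounded coercive operator $B$ by
$$
(BU,U)=-(L_0PU,PU)+\|(1-P)U\|^2 .
$$
The family $L(k)=L_0+k^2B$ satisfies (H1), (H3) and (A3). It satisfies (H2) because $L_0+\mu\Pi\geq0$. The forms of $A$ and $L(k)$ are block diagonal in the decomposition $U_1=PU$, $U_2=(1-P)U$. If $U$ solves \eqref{prob} with $\Re\sigma>0$, we can apply \eqref{null} to each component:
$$
(1-k^2)(L_0U_1,U_1)=0,\qquad (L_0U_2,U_2)+k^2\|U_2\|^2=0 .
$$
Hence $U_2=0$, and $U_1=0$ unless $k=1$. For $k=1$ we have $L(1)U_1=0$, so $AU_1=0$ and again $U_1=0$. The proof of Theorem \ref{main} is complete. \qed

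\section{Examples}\label{s4}

\subsection{Constrained minimizers}
In the energy-momentum method \cite{GSS}, the symmetries of the equation generate a finite-dimensional subspace $Z\subset\ker L_0$. A wave which minimizes the energy at fixed momenta satisfies
\begin{equation}\label{min}
(L_0U,U)\ge0\qquad\text{for all }U\in\cD\cap(AZ)^\perp .
\end{equation}
This implies $n\le\dim Z$.

Let us check that $\nu=0$. Otherwise there is $U\ne0$ with $L_0U=i\omega AU$, $\omega>0$ and $(L_0U,U)\le0$. Testing against $Z$ shows that $U\in(AZ)^\perp$. By \eqref{min} and the Cauchy--Schwarz inequality, $L_0U$ is orthogonal to $\cD\cap(AZ)^\perp$. Hence $L_0U=A\varphi$ for some $\varphi\in Z$. Then $i\omega U=\varphi$, so $L_0U=0$ and $AU=0$, a contradiction.

Theorem \ref{main} therefore applies as soon as $n\ge1$. If $n=0$, then $L(k)$ is positive definite for every $k>0$, since its index cannot drop, and \eqref{null} excludes instability. We obtain:

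\begin{theorem}
Assume {\rm(H2)}, {\rm(H3)}, {\rm(A1--3)} and \eqref{min}. There is an unstable $k$ if and only if $L(0)$ is not nonnegative. In that case there are arbitrarily small unstable $k$.
\end{theorem}

\subsection{KP-I equations with general dispersion}
From now on $D=-i\partial_x$. We consider
\begin{equation}\label{KP}
\partial_tu=\partial_x\big(p_0(D)u-u^2\big)+\partial_x^{-1}\partial_{yy}u .
\end{equation}
Fix a speed $c$ and set $p=c+p_0$. We assume that $p$ is smooth, real and even, and that for some $\alpha>0$,
\begin{equation}\label{symbol}
p(\xi)\ge C^{-1}(1+|\xi|)^\alpha,\qquad |p^{(j)}(\xi)|\le C_j(1+|\xi|)^{\alpha}\quad(j\ge0).
\end{equation}
A solitary wave of speed $c$ is a real Schwartz function $Q\neq0$ such that $p(D)Q=Q^2$.

For $p_0=\xi^2$ its transverse instability is classical, see \cite{APS}. Fractional dispersion is treated in \cite{BBN}. For the fifth-order equation, however, there are infinite families of multi-pulses \cite{BCT}, and (H4) already fails for two-pulses \cite{CP}.

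\begin{theorem}\label{KPthm}
Assume \eqref{symbol}, and that for some $\kappa\in\R$,
\begin{equation}\label{cond}
3\xi^2p''-16p<\kappa\,(3\xi p'-p)\qquad\text{for almost every }\xi .
\end{equation}
Then every solitary wave of \eqref{KP} of speed $c$ has arbitrarily small unstable wave numbers $k>0$. This applies in particular, for $c>0$, when:
\begin{itemize}
\item $p_0=\xi^4+b\xi^2$ with $b\ge-\frac45\sqrt{2c}$;
\item $p_0$ is a nonconstant even polynomial of degree at most $16$ with nonnegative coefficients.
\end{itemize}
\end{theorem}

\begin{proof}
In the first case, \eqref{cond} with $\kappa=4$ reads $12c+30b\xi^2+24\xi^4>0$. In the second, \eqref{cond} with $\kappa=16$ reads $\xi^2p''<16\xi p'$. Both hold almost everywhere.

In the moving frame, perturbations $e^{\sigma t+iky}\partial_xU(x)$ lead to \eqref{prob} with
$$
A=-\partial_x,\qquad L(k)=D\cC D+k^2,\qquad\cC=p(D)-2Q,
$$
on $H=L^2(\R)$, with $\cD=H^{2+\alpha}$ and $X=H^{1+\alpha/2}$. Note that $D=iA$, as in Section \ref{s3}. Assumptions (H3), (A1) and (A3) are clear, and (H2) follows from Weyl's theorem. Since $DX$ is dense in $H^{\alpha/2}$, we have $n=n(\cC)<\infty$.

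Assumption (A2) fails here, so we work directly from Proposition \ref{key}. We shall find a negative direction of $\cC$ to which all the modes of nonpositive energy become $\cC$-orthogonal as $k\to0$.

\emph{Step 1: a negative direction.} For a real even symbol $r$, write $[r]=(r(D)Q,Q)$. An integration by parts in $\xi$ gives $(r(D)Q,xQ')=\frac12[\xi r'-r]$. The profile equation gives
$$
\cC Q'=0,\qquad\cC Q=-p(D)Q,\qquad\cC(xQ')=Dp'(D)Q .
$$
The identity $(\cC Q,xQ')=(Q,\cC(xQ'))$ is then Pohozaev's identity $[3\xi p'-p]=0$. Let
$$
\psi=2Q+xQ' .
$$
We have $\cC\psi=q(D)Q$ with $q=\xi p'-2p$. Hence, by Pohozaev's identity and \eqref{cond},
\begin{equation}\label{neg}
(\cC\psi,\psi)=\tfrac12[3q+\xi q']=\tfrac12[\xi^2p''+2\xi p'-6p]=\tfrac16[3\xi^2p''-16p]<0 .
\end{equation}
In particular $n\ge1$.

Suppose now that all small $k$ are stable, and put $s=k^2$. Let $\cN_k=N_k\oplus\bar N_k$, with $N_k$ given by Proposition \ref{key} (b). Conjugation changes $T_k$ into $-T_k$, and $T_k$ is symmetric for the form of $L(k)$. The two summands are thus orthogonal for this form. So $\cN_k$ is a $T_k$-invariant space of dimension $n$, on which $L(k)$ is nonpositive and $T_k$ has its spectrum in $[-M,M]\setminus\{0\}$.

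\emph{Step 2: compactness.} We equip $\cN_k$ with the norm $\|DU\|_{L^2}$. For $\gamma>0$ and $U\in\cN_k$, the function $V=(1-i\gamma T_k)^{-1}T_kU\in\cN_k$ solves $(L(k)-i\gamma D)V=DU$. Therefore
$$
\widehat{DV}=\frac{\xi\,\widehat{DU}+2\xi^2\,\widehat{QDV}}{\xi^2p+s-i\gamma\xi},
$$
which gives
$$
\|DV\|\le\gamma^{-1}\|DU\|+2\|Q\|_{L^\infty}\sup_\xi\min\Big(\frac1{p(\xi)},\frac{|\xi|}\gamma\Big)\|DV\| .
$$
For a large $\gamma$ independent of $k$, we get $\|DV\|\le2\gamma^{-1}\|DU\|$. Since $(1-i\gamma T_k)^{-1}U=U+i\gamma V$, the operator $(1-i\gamma T_k)^{-1}$ has norm at most $3$ on $\cN_k$. By (F2), $T_k$ is uniformly bounded on $\cN_k$.

Let now $U=(U_1,\dots,U_n)$ be an orthonormal basis of $\cN_k$, written as a row, in which the matrix $\Lambda$ of $T_k$ is upper triangular. Set $W=DU$. For $v\in\C^n$ we have
$$
W=(D\cC W+sU)\Lambda,\qquad\|Wv\|=|v|,\qquad\langle\cC Wv,Wv\rangle+s\|Uv\|^2\le0 .
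$$
So $W$ is bounded in $H^{\alpha/2}$, $\sqrt s\,U$ is bounded in $L^2$, and $2\int Q|Wv|^2\ge|v|^2\min p$. Along a sequence $k\to0$, we have $W\rightharpoonup W^0$ in $H^{\alpha/2}$ and $\Lambda\to\Lambda^0$. By Rellich's theorem, $\int Q|Wv|^2\to\int Q|W^0v|^2$. Hence the components of $W^0$ span a space $\cN_0$ of dimension $n$, on which $\cC$ is nonpositive.

The limit equation $W^0=D\cC W^0\Lambda^0$ shows that $\Lambda^0$ is invertible, and then that $\cN_0\cap\ker\cC=\{0\}$. Along our sequence we can therefore write
\begin{equation}\label{row}
D\cC W+sU=W\Omega,
\end{equation}
where $\Omega=\Lambda^{-1}$ is bounded and upper triangular, with real diagonal entries $|\omega_j|\ge1/M$.

\emph{Step 3: low frequencies.} Let $g=QW$ and $\hat g(\xi)=\int e^{-ix\xi}g\,dx$. Each derivative of $\hat g$ is bounded uniformly in $k$. By \eqref{row},
\begin{equation}\label{four}
(\xi^2p+s-\omega_j\xi)\,\hat U_j=\xi\Big(2\hat g_j+\sum_{l<j}\Omega_{lj}\hat U_l\Big).
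\end{equation}
Fix an interval $J=[-\delta,\delta]$ on which $|(\xi^2p)'|\le1/(2M)$. On $J$, the derivative of the symbol on the left has modulus at least $1/(2M)$. For small $s$ this symbol has exactly one zero $a_j$ in $J$.

We claim that $\hat U_j$ is bounded in $C^r(J)$ for every $r$, uniformly in $k$. Assume this for all $l<j$. Then the right-hand side of \eqref{four} is bounded in every $C^r(J)$. It vanishes at $a_j$, because $\hat U_j\in L^2$. We divide both sides by $\xi-a_j$, using the formula $f(\xi)/(\xi-a)=\int_0^1f'(a+t(\xi-a))\,dt$, valid when $f(a)=0$. The claim follows by induction.

We may now expand $(\xi^2p+s)\hat U-\xi\hat U\Omega=2\xi\hat g$ to second order at $\xi=0$:
$$
\hat U(0)=0,\qquad s\hat U'(0)=2\hat g(0),\qquad\tfrac s2\hat U''(0)-\hat U'(0)\Omega=2\hat g'(0).
$$
Testing \eqref{row} against $Q$ and using $\cC Q'=0$, we get $s\int QU=\hat g(0)\Omega$. Hence $\hat U'(0)\Omega=2\int QU$. An integration by parts gives $\hat g'(0)=\int(xQ)'U$. The third identity becomes
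$$
\int\psi\,U\,dx=\tfrac s4\hat U''(0)=O(s).
$$
Define $Y$ by $\hat Y=\hat U/\xi$. It is bounded in $L^2$: on $J$ we use the claim and $\hat U(0)=0$, and outside $J$ we use $\hat Y=\hat W/\xi^2$. By \eqref{row}, $\cC W=U\Omega-sY$. It follows that $\langle\cC W,\psi\rangle=O(s)$, and in the limit
\begin{equation}\label{orth}
\langle\cC w,\psi\rangle=0\qquad\text{for all }w\in\cN_0 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{neg} and \eqref{orth}, the space $\cN_0+\C\psi$ has dimension $n+1$, and $\cC$ is nonpositive on it. If $\cC(w+t\psi)=0$ with $w\in\cN_0$, testing against $\psi$ gives $t=0$, and then $w=0$. By (F1), $n+1\le n(\cC)=n$, which is absurd.
\end{proof}

\begin{rem}
Condition \eqref{cond} was used only in \eqref{neg}. For any symbol satisfying \eqref{symbol}, the conclusion therefore holds for each solitary wave such that $\int(3\xi^2p''-16p)|\hat Q|^2\,d\xi<0$. We do not know whether this restriction can be removed. In particular, Theorem \ref{KPthm} does not cover all waves of the fifth-order equation in the range $-2\sqrt c<b<-\frac45\sqrt{2c}$.
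\end{rem}

\end{document}
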